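# The sharp Sobolev exponent in homogenization of periodic Schrödinger-type systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every periodic operator $f^*b(D)^*g\,b(D)f$ we find the least $s=s_*$ for which the homogenization error of the Schrödinger group is $O(\varepsilon)$ in the $H^s\to L_2$ norm. We show that $s_*=1+2/p$, where $p+2$ is the order of contact between the Bloch bands and the effective dispersion relation. For finite $p$ we obtain matching upper and lower bounds in both $\varepsilon$ and time. Nothing is assumed about eigenvalue crossings. We deduce a necessary and sufficient condition for the $H^2$ estimate of Suslina and Dorodnyi, and we show that the possible values of $s_*$ are exactly the rational numbers in $[1,3]$.

## 1. Introduction

### Setting

We use the setting of Suslina [4]. Let $b(D)=\sum_l b_lD_l$, $D=-i\nabla$, where the $m\times n$ symbol $b(k)$ has rank $n$ for $k\ne0$. Let $g(x)>0$ and $f(x)$ be matrix functions of sizes $m\times m$ and $n\times n$, periodic with respect to a lattice and bounded together with their inverses. In $L_2(\mathbb R^d;\mathbb C^n)$ consider
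$$\mathcal A=f^*b(D)^*g\,b(D)f .$$
Let $\mathcal A_\varepsilon$ be the same operator with coefficients $f^\varepsilon=f(\cdot/\varepsilon)$, $g^\varepsilon=g(\cdot/\varepsilon)$.

Write $\mathsf M$ for the mean over the cell $\Omega$, and put $Q=(ff^*)^{-1}$, $f_0=(\mathsf MQ)^{-1/2}$. Let $\Lambda_k$ be the periodic $n\times n$ solution of the cell problem
$$b(D)^*\Psi_k=0,\qquad \Psi_k=g\,(b(D)\Lambda_k+b(k)),\qquad \mathsf M(Q\Lambda_k)=0.$$
Define Hermitian matrix polynomials, homogeneous of degrees 2 and 3, by
$$S(k)=f_0\,b(k)^*\mathsf M(\Psi_k)f_0,\qquad N(k)=f_0\,\mathsf M\big(\Lambda_k^*b(k)^*\Psi_k+\Psi_k^*b(k)\Lambda_k\big)f_0. \tag{1}$$
For $\theta\in\mathbb S^{d-1}$ let $N_0(\theta)$ be the block-diagonal part of $N(\theta)$ with respect to the eigenspaces of $S(\theta)$. In the notation of [4], $N=f_0\widehat N_Qf_0$ and $N_0=f_0\widehat N_{0,Q}f_0$.

The effective operator is $\mathcal A^0=S(D)$. For $s\ge0$ the homogenization error is
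$$\mathcal E_s(\varepsilon,\tau)=\big\|f^\varepsilon e^{-i\tau\mathcal A_\varepsilon}(f^\varepsilon)^{-1}-f_0e^{-i\tau\mathcal A^0}f_0^{-1}\big\|_{H^s(\mathbb R^d)\to L_2(\mathbb R^d)} .$$

### Known results

* Birman and Suslina [3] proved that always $\mathcal E_3\le C(1+|\tau|)\varepsilon$.
* Suslina [4] proved that $s=3$ cannot be lowered if $N_0\not\equiv0$. She also proved $\mathcal E_2\le C(1+|\tau|)\varepsilon$ under two hypotheses. The first is $N_0\equiv0$. The second is a *non-crossing condition*: two eigenvalue branches of $S(\theta)$ that meet somewhere on the sphere are nowhere coupled by $N(\theta)$ ([4, Conditions 9.3, 11.3]).
* Under the same hypotheses, Dorodnyi [5] improved this to $\mathcal E_2\le C(1+|\tau|)^{1/2}\varepsilon$. He showed that this is sharp in $s$ and $\tau$ if some Bloch eigenvalue has a nonzero quartic Taylor coefficient along some ray. He also showed that the time factor in [3] is sharp in general.

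See also the survey [6], which treats correctors as well. To my knowledge these are the best bounds for $\mathcal E_s$. They give nothing beyond $H^3$ when $N_0\equiv0$ and coupled branches cross. They also give no criterion for an $O(\varepsilon)$ bound with $s<2$.

### New results

Let $E_1(k)\le E_2(k)\le\dots$ be the eigenvalues of $\mathcal A(k)=f^*b(D+k)^*g\,b(D+k)f$ on $\Omega$ with periodic boundary conditions. Let $\gamma_1(k)\le\dots\le\gamma_n(k)$ be the eigenvalues of $S(k)$. Put
$$\Delta(t)=\max_{|k|=t}\ \max_{j\le n}|E_j(k)-\gamma_j(k)| .$$
In §2 we show that either $\Delta(t)\sim c\,t^{p+2}$ as $t\downarrow 0$, with $c>0$ and rational $p\ge1$, or $\Delta(t)=0$ for small $t$. In the second case put $p=\infty$ and $1/p=0$. Define
$$s_*=1+2/p .$$
Constants below may depend on $\mathcal A$, but not on $\varepsilon$ or $\tau$.

**Theorem 1.** *For every operator $\mathcal A$ as above:*

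*(a) For $0\le s\le s_*$, $0<\varepsilon\le1$ and $\tau\in\mathbb R$,*
$$\mathcal E_s(\varepsilon,\tau)\le C\big((1+|\tau|)^{1/p}\,\varepsilon\big)^{s/s_*}.$$

*(b) Let $p<\infty$ and $\tau_0>0$. There is $\varepsilon_0>0$ such that, uniformly for $0\le s\le s_*$, $\varepsilon\le\varepsilon_0$ and $|\tau|\ge\tau_0$,*
$$\mathcal E_s(\varepsilon,\tau)\asymp\min\{1,|\tau|\varepsilon^p\}^{s/(p+2)} .$$

*(c) Suppose the error is not identically zero. Then for each fixed $\tau\ne0$, we have $\mathcal E_s(\varepsilon,\tau)=O(\varepsilon)$ as $\varepsilon\to0$ if and only if $s\ge s_*$.*

Between $2$ and $3$, the exponent can be read off from the polynomials (1).

**Theorem 2.** *(a) Let $0<\alpha\le\frac12$. Then $s_*\le3-2\alpha$ if and only if there is $C$ such that*
$$|\langle N(\theta)v,v'\rangle|\le C|\gamma-\gamma'|^{\alpha} \tag{2}$$
*for all $\theta\in\mathbb S^{d-1}$ and all unit vectors with $S(\theta)v=\gamma v$, $S(\theta)v'=\gamma'v'$. In particular, the estimate $\mathcal E_2\le C(1+|\tau|)^{1/2}\varepsilon$ holds if and only if (2) holds with $\alpha=\frac12$.*

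*(b) $s_*<3$ if and only if $N_0\equiv0$.*

*(c) If $d=n=2$, as in planar elasticity, then $N_0\equiv0$ implies $s_*\le2$.*

**Theorem 3.** *(a) Let $l,r$ be integers with $0\le r<l/2$. There is an explicit operator with $d=2$, $n=l+1$, $f=I$ and real trigonometric-polynomial $g$, for which $s_*=3-2r/l$.*

*(b) Every rational number in $[1,3]$ equals $s_*$ for some operator with $d=3$, $f=I$ and some $n$.*

Thus the non-crossing condition can be replaced by the exact condition (2), but it cannot simply be deleted. For $l=3$, $r=1$ we get $N_0\equiv0$ and $s_*=7/3$. In that example $E_j-\gamma_j=O(|k|^4)$ along each fixed ray, so ray-by-ray expansions do not detect $s_*$.

The main new tool is Proposition 5. It says that for analytic Hermitian families, a bound on the motion of the eigenvalues alone controls the eigenvectors, uniformly through crossings. Unlike [3–5], we do not track constants explicitly.

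## 2. Reduction to matrices

Give $\Omega$ the normalized measure, and set
$$Z(k,T)=fe^{-iT\mathcal A(k)}f^{-1}-f_0e^{-iTS(D+k)}f_0^{-1}.$$
These operators on $L_2(\Omega;\mathbb C^n)$ are uniformly bounded. Scaling and the Gelfand transform give ([4, (12.5), (13.18)])
$$\mathcal E_s(\varepsilon,\tau)=\operatorname*{ess\,sup}_{k}\big\|Z(k,T)\,(1+\varepsilon^{-2}|D+k|^2)^{-s/2}\big\|,\qquad T=\tau\varepsilon^{-2}, \tag{3}$$
where $k$ runs over the Brillouin zone.

The map $Jc=f^{-1}f_0c$ is an isometry of $\mathbb C^n$ onto $\ker\mathcal A(0)$. For small $k$ let $F(k)$ be the spectral projection of $\mathcal A(k)$ for $E_1,\dots,E_n$. The form of $\mathcal A(k)$ is polynomial in $k$ on a fixed domain, and these eigenvalues are separated from the others. So $F(k)$ and $\mathcal A(k)F(k)$ are analytic near $k=0$.

We use the threshold approximation of Birman and Suslina [1, 2]. In our notation it reads
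$$J^*\mathcal A(k)F(k)J=S(k)+N(k)+O(|k|^4);$$
see [4, Theorem 1.4, (1.21), (5.3), (5.5), (10.10)]. Define
$$W(k)=F(k)J\,(J^*F(k)J)^{-1/2},\qquad H(k)=W(k)^*\mathcal A(k)W(k).$$
Since $(I-F(k))J=O(|k|)$, we have $J^*F(k)J=I+O(|k|^2)$. So $W(k)=J+O(|k|)$ is an isometry onto $\operatorname{Ran}F(k)$. The matrix $H(k)$ is Hermitian and analytic near a ball $|k|\le t_0\le1$. Its eigenvalues are $E_1(k),\dots,E_n(k)$, and
$$H(k)=S(k)+N(k)+O(|k|^4). \tag{4}$$

**Existence of $p$.** Ordered eigenvalues are semialgebraic functions of the matrix entries, so $\Delta$ is globally subanalytic on $[0,t_0]$. Such a function either vanishes for small $t>0$ or is asymptotic to a nonzero multiple of a rational power of $t$ [8]. By (4) and Weyl's inequality, $\Delta(t)=O(t^3)$, so $p\ge1$. If $p=\infty$, we decrease $t_0$ so that $\Delta=0$ on $[0,t_0]$.

Since $e^{-iT\mathcal A(k)}W(k)=W(k)e^{-iTH(k)}$, a constant function $c$ satisfies
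$$Z(k,T)c=f_0\big(e^{-iTH(k)}-e^{-iTS(k)}\big)f_0^{-1}c+O(|k|\,|c|)$$
uniformly in $T$. The smoothing factor in (3) is $O(\varepsilon^s)$ on the nonconstant Fourier modes, and on all modes if $|k|>t_0$. Put $\omega(k,T)=\|e^{-iTH(k)}-e^{-iTS(k)}\|$. For $0\le s\le 3$ we obtain
$$\mathcal E_s\le C\varepsilon^s+C\sup_{|k|\le t_0}(1+|k|^2/\varepsilon^2)^{-s/2}\big(\omega(k,T)+|k|\big), \tag{5}$$
$$\mathcal E_s\ge(1+|k|^2/\varepsilon^2)^{-s/2}\big(c\,\omega(k,T)-C|k|\big),\qquad |k|\le t_0. \tag{6}$$
Inequality (6) holds for every such $k$, because its right side is continuous in $k$.

## 3. Eigenvalues control eigenvectors

In this section $h(t,\theta)$ is any Hermitian $n\times n$ matrix function that is real-analytic near $[0,t_0]\times\mathbb S^{d-1}$. Write $\lambda_j(\cdot)$ for ordered eigenvalues. For $1\le q<\infty$ consider the condition
$$|\lambda_j(h(t,\theta))-\lambda_j(h(0,\theta))|\le Ct^q\quad\text{for all } j,t,\theta. \tag{$D_q$}$$
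Condition $(D_\infty)$ means that the left side vanishes. Condition $(D_1)$ always holds. All constants are uniform in $\theta$, which we often omit.

The first lemma is needed only for $q=\infty$. Its proof is the Bautin ideal argument; compare [10].

**Lemma 4.** *Let $\mathcal K$ be a compact subset of a Euclidean space. Let $\Phi(t,w)$ be complex-valued and real-analytic near $[0,t_0]\times\mathcal K$, with $\Phi(0,w)\equiv0$. Then on $[0,t_0]\times\mathcal K$,*
$$|\Phi(t,w)|\le Ct\max_{0\le t'\le t_0}|\Phi(t',w)| .$$

*Proof.* By compactness it suffices to treat $w$ near a point $w_0$. Write $\Phi=\sum_{j\ge1}a_j(w)t^j$. In the Noetherian local ring of analytic germs at $(0,w_0)$, the ideal $\mathcal I$ generated by all the $a_j$ is generated by some $a_1,\dots,a_M$. For each $i$ we have $\Phi\in\mathcal I+(t^i)$. Krull's intersection theorem gives $\Phi\in\mathcal I$, that is, $\Phi=\sum_{j\le M}a_j(w)\phi_j(t,w)$ with analytic $\phi_j$.

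Put $a(w)=\max_{j\le M}|a_j(w)|$. Near $(0,w_0)$ we then have $|\partial_t\Phi|+|\partial_t^{M+1}\Phi|\le Ca(w)$. Taylor's formula and the equivalence of norms on polynomials of degree at most $M$ give, for small $t_1$,
$$\max_{[0,t_1]}|\Phi(\cdot,w)|\ge(c_Mt_1^M-Ct_1^{M+1})\,a(w).$$
Fix $t_1$ so that the bracket is positive. For $t\le t_1$ the claim follows from $|\Phi|\le Ct\,a(w)$. For $t\ge t_1$ it is trivial. ∎

**Proposition 5.** *Assume $(D_q)$ with $1\le q\le\infty$. Let $\zeta$ range over a bounded set with $\eta=\operatorname{Im}\zeta>0$, and let $R(t)=(h(t)-\zeta)^{-1}$. Then*
$$\|R(t)-R(0)\|\le C\,t\,\eta^{-1-1/q}. \tag{7}$$
*Consequently, if $u,v$ are unit vectors with $h(t)u=\lambda u$, $h(0)v=\gamma v$ and $\lambda\ne\gamma$, then*
$$|\lambda-\gamma|^{1/q}\,|\langle v,u\rangle|\le Ct. \tag{8}$$

*Proof.* First let $q<\infty$. Let $\tilde h(t)$ be the Taylor polynomial of $h$ in $t$ of degree $\lceil q\rceil$, and let $\tilde R(t)=(\tilde h(t)-\zeta)^{-1}$. By $(D_q)$ and Weyl's inequality there is $K$ such that
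$$\|h(t)-\tilde h(t)\|\le Kt^q,\qquad|\lambda_j(\tilde h(t))-\lambda_j(h(0))|\le Kt^q .$$
Put $t_1=c\,\eta^{1/q}$, with $c$ so small that $t_1\le t_0$ and $Kt_1^q\le\eta/2$. Both resolvents have norm at most $1/\eta$, so (7) is trivial for $t\ge t_1$.

On $[0,t_1]$ the function
$$\mathcal D(t)=\frac{\det(\tilde h(t)-\zeta)}{\det(h(0)-\zeta)}=\prod_j\frac{\lambda_j(\tilde h(t))-\zeta}{\lambda_j(h(0))-\zeta}$$
satisfies $2^{-n}\le|\mathcal D|\le(3/2)^n$. By Cramer's rule, $\mathcal D(t)(\tilde R(t)-R(0))$ is a matrix *polynomial* in $t$ of degree at most $n\lceil q\rceil$. It vanishes at $t=0$ and is bounded by $C/\eta$ on $[0,t_1]$.

Markov's inequality states that $\max|\phi'|\le2(\deg\phi)^2t_1^{-1}\max|\phi|$ for polynomials on $[0,t_1]$. Applying it to each entry gives
$$\|\tilde R(t)-R(0)\|\le\frac{Ct}{t_1\eta},\qquad 0\le t\le t_1 .$$
Since $q\ge1$, we also have
$$\|R(t)-\tilde R(t)\|\le Kt^q\eta^{-2}\le(t/t_1)^q\eta^{-1}\le \frac{t}{t_1\eta}.$$
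This proves (7).

Now let $q=\infty$. Then $\det(h(t)-\zeta)$ does not depend on $t$, so
$$\operatorname{adj}(h(t)-\zeta)-\operatorname{adj}(h(0)-\zeta)=\det(h(0)-\zeta)\,(R(t)-R(0)).$$
Apply Lemma 4 to the entries of the left side, with $w=(\theta,\zeta)$ and $\zeta$ in a closed disc. The right side is at most $2|\det(h(0)-\zeta)|/\eta$ in norm for every $t$. Dividing by the determinant gives (7).

For (8), take $\eta=|\lambda-\gamma|$ and $\zeta=\gamma+i\eta$ in (7), and note that
$$|\langle(R(t)-R(0))v,u\rangle|=\Big|\frac1{\lambda-\zeta}-\frac1{\gamma-\zeta}\Big|\,|\langle v,u\rangle|=\frac{|\langle v,u\rangle|}{\sqrt2\,\eta}.\qquad∎$$

**Proposition 6.** *Let $1<q\le2$ and $\alpha=1-1/q$. Put $\sigma=h(0)$ and $\nu=\partial_th(0)$. Then $(D_q)$ holds if and only if*
$$|\langle\nu v,v'\rangle|\le C|\gamma-\gamma'|^\alpha \tag{9}$$
*for all $\theta$ and all unit vectors with $\sigma v=\gamma v$, $\sigma v'=\gamma'v'$.*

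*Proof.* Assume $(D_q)$. Divide (7) by $t$ and let $t\to0$ to get $\|R(0)\nu R(0)\|\le C\eta^{-1-1/q}$. With $\zeta=\gamma+i\eta$ and $\eta>|\gamma-\gamma'|$, this gives $|\langle\nu v,v'\rangle|\le C\eta^{\alpha}$. Let $\eta\downarrow|\gamma-\gamma'|$.

Conversely, assume (9). Let $(v_j)$ be an orthonormal eigenbasis of $\sigma$. Let $\lambda\in\mathbb R$ satisfy $d_j:=|\lambda_j(\sigma)-\lambda|\ge\eta$ for all $j$. Since $\alpha\le\frac12$,
$$\frac{|\langle\nu v_i,v_j\rangle|}{\sqrt{d_id_j}}\le C\max(d_i,d_j)^{\alpha-1/2}\min(d_i,d_j)^{-1/2}\le C\eta^{\alpha-1}.$$
Hence $Y=|\sigma-\lambda|^{-1/2}\nu\,|\sigma-\lambda|^{-1/2}$ has norm at most $C_1\eta^{-1/q}$. Take $\eta=(2C_1t)^q$. Then
$$\sigma+t'\nu-\lambda=|\sigma-\lambda|^{1/2}\big(\operatorname{sgn}(\sigma-\lambda)+t'Y\big)|\sigma-\lambda|^{1/2}$$
is invertible for $0\le t'\le t$.

So the continuous path $t'\mapsto\lambda_j(\sigma+t'\nu)$ stays in a union of $n$ intervals of length $2\eta$, and it moves by at most $2n\eta=Ct^q$. Finally $h(t)=\sigma+t\nu+O(t^2)$ and $q\le2$, so Weyl's inequality gives $(D_q)$. ∎

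## 4. Proof of Theorem 1

Take $h(t,\theta)=t^{-2}H(t\theta)$. By (4) it is analytic, with $h(0,\theta)=S(\theta)$ and $\partial_th(0,\theta)=N(\theta)$. It satisfies $(D_q)$ exactly when $q\le p$. For unit eigenvectors $h(t)u=\lambda u$, $h(0)v=\gamma v$ and any function $\phi$,
$$\big\langle(\phi(h(t))-\phi(h(0)))v,u\big\rangle=(\phi(\lambda)-\phi(\gamma))\langle v,u\rangle. \tag{10}$$
Write $k=t\theta$ and $\xi=t/\varepsilon$, so that $TH(k)=\tau\xi^2h(t,\theta)$. We use (10) with $\phi(\lambda)=e^{-i\tau\xi^2\lambda}$.

**(a)** We have $|\phi(\lambda)-\phi(\gamma)|\le2(|\tau|\xi^2|\lambda-\gamma|)^{1/p}$. Apply (8) and (10) to orthonormal eigenbases of $h(t)$ and $h(0)$. This gives
$$\omega(k,T)\le Ct\,(|\tau|\xi^2)^{1/p}=C\varepsilon|\tau|^{1/p}\xi^{s_*}.$$
Put $\varepsilon_\tau=(1+|\tau|)^{1/p}\varepsilon$. Since $\omega\le2$,
$$\omega+t\le C\min\{1,\varepsilon_\tau(1+\xi^2)^{s_*/2}\}\le C\varepsilon_\tau^{s/s_*}(1+\xi^2)^{s/2}.$$
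Also $\varepsilon^s\le\varepsilon_\tau^{s/s_*}$. Now (5) gives (a).

**(b)** The upper bound follows from (a), from $\mathcal E_s\le C$, and from $ps_*=p+2$.

For the lower bound, note that for every small $t$ there are $\theta$ and $j$ with
$$|\lambda_j(h(t,\theta))-\lambda_j(h(0,\theta))|\ge c_0t^p .$$
Suppose the difference is positive; the other case is symmetric. Take ordered orthonormal eigenbases $(u_i)$ of $h(t)$ and $(v_i)$ of $h(0)$. By counting dimensions, the spans of $u_j,\dots,u_n$ and of $v_1,\dots,v_j$ share a unit vector. So the matrix $(\langle v_{i'},u_i\rangle)_{i\ge j\ge i'}$ has norm 1, and one of its entries has modulus at least $1/n$. The corresponding eigenpairs $(\lambda,u)$ and $(\gamma,v)$ satisfy
$$|\langle v,u\rangle|\ge1/n,\qquad c_0t^p\le|\lambda-\gamma|\le C_0t^p ,$$
where the last inequality comes from (8).

Choose $t$ by the equation $C_0|\tau|\varepsilon^{-2}t^{p+2}=1$. This $t$ is uniformly small if $|\tau|\ge\tau_0$ and $\varepsilon\le\varepsilon_0$ with $\varepsilon_0$ small. The phase difference $|\tau|\xi^2|\lambda-\gamma|$ lies in $[c_0/C_0,1]$. By (10),
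$$\omega(k,T)\ge\frac2n\sin\frac{c_0}{2C_0}.$$
For small $\varepsilon_0$, inequality (6) therefore gives $\mathcal E_s\ge c(1+\xi^2)^{-s/2}$. Since $\xi^{p+2}=(C_0|\tau|\varepsilon^p)^{-1}$, this is the required bound.

**(c)** Sufficiency follows from (a), since $\mathcal E_s$ is nonincreasing in $s$. For $p<\infty$, necessity follows from (b).

Let $p=\infty$, and suppose $\mathcal E_s(\varepsilon,\tau)=O(\varepsilon)$ for some $s<1$ and $\tau\neq0$. By (3), for almost every $k$ and every Fourier mode $\psi$,
$$\|Z(k,\tau\varepsilon^{-2})\psi\|\le C_\psi\,\varepsilon^{1-s}.$$
This holds first for small rational $\varepsilon$, and then for all small $\varepsilon$ by continuity. The function $T\mapsto Z(k,T)\psi$ is almost periodic, because both fibre operators have discrete spectrum. It tends to zero at one end of the line, so it vanishes identically. By (3), the error is identically zero. ∎

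**Remark (waves).** The eigenvalues of $h$ are bounded away from zero. So the proof of (a), applied to $\phi(\lambda)=\cos(\tau\xi\sqrt\lambda)$, gives
$$\big\|f^\varepsilon\cos(\tau\mathcal A_\varepsilon^{1/2})(f^\varepsilon)^{-1}-f_0\cos(\tau(\mathcal A^0)^{1/2})f_0^{-1}\big\|_{H^{1+1/p}\to L_2}\le C(1+|\tau|)^{1/p}\varepsilon .$$
In particular, the $H^{3/2}$ estimate of [7] holds whenever (2) holds with $\alpha=\frac12$.

## 5. Proof of Theorem 2

**(a)** The inequality $s_*\le3-2\alpha$ is equivalent to $p\ge1/(1-\alpha)$. So the first assertion is Proposition 6. The second then follows from Theorem 1.

**(b)** If $s_*<3$, then (2) holds for some $\alpha>0$. Taking $\gamma=\gamma'$ gives $N_0\equiv0$. (This direction is Suslina's theorem.)

Conversely, let $N_0\equiv0$. The tuples $(\theta,\gamma,\gamma',v,v')$ in (2) form a compact semialgebraic set. On it, $|\langle N(\theta)v,v'\rangle|$ and $|\gamma-\gamma'|$ are continuous semialgebraic functions, and the first vanishes wherever the second does. The Łojasiewicz inequality [9, Corollary 2.6.7] gives (2) for some $\alpha>0$. We may take $\alpha\le\frac12$ and apply (a).

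**(c)** If $S(\theta)$ is scalar for all $\theta$, then $N=N_0=0$. Otherwise $\gamma_2(\theta)-\gamma_1(\theta)\ge|\phi(\theta)|$ for a nonzero real binary quadratic form $\phi$, namely the real or imaginary part of an entry of the traceless part of $S$. So there are finitely many crossing points $\theta_0$, and near each of them $\gamma_2-\gamma_1\ge c|\theta-\theta_0|^2$.

At a crossing point $N(\theta_0)=N_0(\theta_0)=0$. Hence $\|N(\theta)\|\le C(\gamma_2-\gamma_1)^{1/2}$ on the whole circle. Together with $N_0\equiv0$, this gives (2) with $\alpha=\frac12$. ∎

## 6. Explicit examples: proof of Theorem 3(a)

Let $0\le r<l/2$ and $n\ge l+1$. Denote the standard basis of $\mathbb C^n$ by $e_0,e_1,\dots$. Define real symmetric matrices $U,U'$ by
$$Ue_j=e_{l-1-j}\quad(0\le j\le l-1),\qquad U'e_j=e_{l-j}\quad(1\le j\le l-1),$$
and by zero on the other basis vectors. Put $V=e_le_r^T+e_re_l^T$.

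**Lemma 7.** *Let $d\ge2$, let $\beta\ge1$ be an integer, and let $z\in\mathbb C\setminus\{0\}$. Put*
$$\sigma(\theta)=\theta_1\theta_2U-\theta_2^2U',\qquad\nu(\theta)=\theta_2^{2+\beta}\,(z\,e_le_r^T+\bar z\,e_re_l^T).$$
*Then (9) holds for a given $\alpha>0$ if and only if $\alpha\le r/l$. Hence every family $h=\sigma+t\nu+O(t^2)$ as in §3 satisfies $(D_q)$ exactly for $q\le l/(l-r)$.*

*Proof.* It suffices to check (9) in one orthonormal eigenbasis for each $\theta$. Take the vectors $e_l,e_{l+1},\dots$, which have eigenvalue $0$, together with eigenvectors $v$ in $\mathbb C^l=\operatorname{span}(e_0,\dots,e_{l-1})$. The only nonzero couplings are
$$|\langle\nu v,e_l\rangle|=|z|\,|\theta_2|^{2+\beta}|v_r| .$$

We first prove (9) with $\alpha=r/l$. By homogeneity we may assume $\theta_1^2+\theta_2^2=1$. On $\mathbb C^l$ we have $\det(\theta_1U-\theta_2U')=\pm\theta_1^l$. If $|\theta_1|\ge|\theta_2|$, the eigenvalues of $\sigma$ on $\mathbb C^l$ therefore have modulus at least $c|\theta_2|$, and the bound is clear.

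Otherwise put $x=\theta_1/\theta_2$, so that $\sigma=\theta_2^2(xU-U')$. Let $(xU-U')v=\kappa v$ with $v\in\mathbb C^l$, $|v|=1$. The determinant gives $|\kappa|\ge c|x|^l$. Rows $1,\dots,l-1$ of the eigenvalue equation read $v_j=xv_{j-1}-\kappa v_{l-j}$. Hence
$$v_j=x^jv_0+O(|\kappa|),\qquad 0\le j\le l-1. \tag{11}$$
Thus $|v_r|\le|x|^r+C|\kappa|\le C|\kappa|^{r/l}$, as required.

For sharpness, note that $xU-U'$ maps $(1,x,\dots,x^{l-1})$ to $x^le_0$. So it has an eigenvalue on $\mathbb C^l$ with $|\kappa|\le|x|^l$. By (11), the unit eigenvector has $|v_0|\to1$ and $|v_r|\sim|x|^r$ as $x\to0$. Hence (9) fails for $\alpha>r/l$.

The last assertion follows from Proposition 6, since $1\le l/(l-r)<2$ and $(D_1)$ always holds. ∎

Now take $d=2$, $n=l+1$, $f=I$, the lattice $(2\pi\mathbb Z)^2$, and $b(D)u=(D_1u,D_2u)$. With $\Pi=e_le_l^T$, put
$$B=\tfrac12U+\Pi\cos x_1,\qquad G=3I-\tfrac14U^2-U'+V\sin x_1,\qquad g=\begin{pmatrix}I&B\\B&B^2+G\end{pmatrix}.$$
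Since $G\ge\frac34I$, the matrix $g$ is positive definite.

The cell problem is solved by $\Lambda_k=-ik_2\Pi\sin x_1$. Indeed, the first block of $\Psi_k$ is then the constant $k_1I+\frac12k_2U$. The second block is $B(k_1I+\frac12k_2U)+k_2G$, which does not depend on $x_2$. Formula (1) gives
$$S(k)=(k_1^2+3k_2^2)I+k_1k_2U-k_2^2U',\qquad N(k)=\tfrac i2k_2^3\,(e_le_r^T-e_re_l^T).$$
The scalar term does not affect $(D_q)$. Lemma 7 gives $p=l/(l-r)$, that is, $s_*=3-2r/l$. ∎

## 7. All rational exponents: proof of Theorem 3(b)

We show that the low bands can be prescribed to any finite order. The use of high-contrast connections to produce nonlocal interactions is in the spirit of Camar-Eddine–Seppecher [11] and Milton–Seppecher [12]. A fixed point argument then makes the Taylor coefficients exact.

Fix $M\ge2$. Let $\Xi=\{j\in\mathbb Z_{\ge0}^3:j_1+j_2+j_3\le M\}$, and let $n\ge|\Xi|$. Let $\mathcal J$ be the real vector space of Hermitian $n\times n$ matrix polynomials in $k\in\mathbb R^3$ whose terms have degrees $2,\dots,M$. Write "jet" for the Taylor polynomial of degree $M$ at $0$.

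**Proposition 8.** *For every $P_*\in\mathcal J$ close enough to $|k|^2I$ there is an operator with $d=3$ and $f=I$ such that*
$$E_j(k)=\lambda_j(P_*(k))+O(|k|^{M+1}),\qquad j\le n.$$

*Proof.* **Step 1: networks.** Given positive definite matrices $(C_j)_{j\in\Xi}$, define the *star symbol* $\Sigma(k)$ by
$$\langle\Sigma(k)c,c\rangle=\min_{z\in\mathbb C^n}\sum_{j\in\Xi}\big\langle C_j(e^{ij\cdot k}c-z),\,e^{ij\cdot k}c-z\big\rangle .$$
It is a nonnegative trigonometric polynomial vanishing at $0$, so its jet lies in $\mathcal J$. Let $\mathcal C$ be the convex cone of finite sums of such jets. We claim that $\overline{\mathcal C}$ contains a neighbourhood of $|k|^2I$.

Let $(y_j)_{j\in\Xi}$ be row vectors whose only linear relation, up to a factor, is $\sum y_j=0$. The range of $z\mapsto(y_jz)_j$ is then the hyperplane of vectors with sum zero. Hence, for all $c_j\in\mathbb C^n$,
$$\min_z\sum_j|y_j(c_j-z)|^2=|\Xi|^{-1}\Big|\sum_jy_jc_j\Big|^2 .$$
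Take $C_j=y_j^*y_j+\eta I$ and let $\eta\downarrow0$. This shows that $\operatorname{jet}(y^*y)\in\overline{\mathcal C}$ for $y(k)=\sum_je^{ij\cdot k}y_j$. Since $n\ge|\Xi|$, such families are dense among all families with $\sum y_j=0$, so the conclusion holds for those too.

The jets of $e^{ij\cdot k}$, $j\in\Xi$, span all polynomials of degree at most $M$, because the three functions $e^{ik_a}-1$ are holomorphic local coordinates at $0$. So $\operatorname{jet}(y^*y)\in\overline{\mathcal C}$ for every polynomial row $y$ with $y(0)=0$. Summing over rows, $\overline{\mathcal C}$ contains the image of the map
$$(L_1,L_2,L_3)\mapsto\operatorname{jet}\sum_aL_a^*L_a ,$$
defined on $n\times n$ matrix polynomials of degree at most $M$ without constant term. Its differential at $L_a=k_aI$ is $(\dot L_a)\mapsto\operatorname{jet}\sum_ak_a(\dot L_a+\dot L_a^*)$, which is onto $\mathcal J$. This proves the claim.

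It follows that $\mathcal C$ contains the vertices of a simplex with $|k|^2I$ in its interior. Barycentric coordinates now give a closed ball $\mathcal B\subset\mathcal J$ centred at $|k|^2I$, star symbols $\Sigma_1,\dots,\Sigma_L$ with matrices $C_{\mu j}$, and positive affine functions $w_\mu$ on $\mathcal B$, such that
$$H_P:=\sum_{\mu=1}^L w_\mu(P)\Sigma_\mu\quad\text{satisfies}\quad\operatorname{jet}H_P=P\qquad(P\in\mathcal B). \tag{12}$$

**Step 2: a periodic medium.** Use the lattice $\mathbb Z^3$. Take disjoint closed cubes $K_0=[\frac14,\frac12]^3,K_1,\dots,K_L$ in $(0,1)^3$. For $1\le\mu\le L$ and $j\in\Xi$, join $K_\mu$ to $K_0+j$ by a tube $\mathcal T_{\mu j}$.

In dimension three, thickening arcs in general position achieves the following in the torus $\mathbb T^3$. The tubes are embedded and have disjoint closures. They meet the cubes only along their end faces. The interior $\mathcal O$ of the union of cubes and tubes is a connected Lipschitz domain.

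Let $\kappa_{\mu j}>0$ be the minimum of $\int_{\mathcal T_{\mu j}}|\nabla\phi|^2$ over scalar $\phi$ equal to $0$ on one end face and $1$ on the other. For $0<\delta\le1$ and $P\in\mathcal B$ put
$$\mathsf a(x)=\begin{cases}\delta^{-1}I&\text{on the cubes},\\ w_\mu(P)\,C_{\mu j}/\kappa_{\mu j}&\text{on }\mathcal T_{\mu j},\\ \delta I&\text{elsewhere}.\end{cases}$$
Let $\rho(x)=\rho_1(x_1)\rho_1(x_2)\rho_1(x_3)$, where $\rho_1=2$ on $[\frac14,\frac12]+\mathbb Z$ and $\rho_1=\delta$ elsewhere. Then $\rho=8=|K_0|^{-1/2}$ on $K_0$, and $\rho\le4\delta$ off $K_0$. Consider
$$\mathcal A_{\delta,P}=\rho^{-1}\sum_{a=1}^3D_a\,\mathsf a\,D_a\,\rho^{-1},$$
which belongs to our class.

Choose a smooth $X:\mathbb R^3\to\mathbb R^3$ with $X(x+j)=X(x)+j$ for $j\in\mathbb Z^3$, and $X=0$ on $K_0,\dots,K_L$. Write $k$-quasiperiodic functions as $e^{ik\cdot X}u$ with $u$ periodic. The fibre form becomes
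$$\mathfrak q_k[u,v]=\sum_a\int_{\mathbb T^3}\big\langle\mathsf a\,(\partial_a+ik\cdot\partial_aX)u,\ (\partial_a+i\bar k\cdot\partial_aX)v\big\rangle\,dx ,$$
which is holomorphic in $k\in\mathbb C^3$. Put $\|u\|_\delta^2=\mathfrak q_0[u,u]+\|\rho u\|^2$. The Poincaré inequalities on $\mathcal O$ and $\mathbb T^3$ give, uniformly in $\delta$ and $P$,
$$\|u\|^2_{H^1(\mathcal O)}+\delta\|u\|^2_{H^1(\mathbb T^3)}+\delta^{-1}\sum_{\mu=0}^L\|\nabla u\|^2_{L_2(K_\mu)}\le C\|u\|_\delta^2. \tag{13}$$

Since $\nabla X=0$ on the cubes, (13) yields $|\mathfrak q_k[u,v]-\mathfrak q_0[u,v]|\le C|k|\,\|u\|_\delta\|v\|_\delta$ for $|k|\le1$. So there is $k_0>0$, independent of $\delta$ and $P$, such that for complex $|k|<k_0$ and $\psi\in L_2$ the problem
$$\mathfrak q_k[u,v]+(\rho u,\rho v)=(\psi,\rho v)\quad\text{for all }v\in H^1(\mathbb T^3;\mathbb C^n) \tag{14}$$
has a unique solution, with $\|u\|_\delta\le2\|\psi\|$.

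The operators $\mathcal R_{\delta,P}(k):\psi\mapsto\rho u$ on $L_2$ are holomorphic in $k$ and have norm at most $2$. For real $k$ they are unitarily equivalent to $(\mathcal A_{\delta,P}(k)+I)^{-1}$.

**Step 3: the limit $\delta\to0$.** Let $J_0c=8\cdot\mathbf 1_{K_0}c$, an isometry of $\mathbb C^n$ into $L_2$. After decreasing $k_0$ if necessary, put
$$\mathcal R_{0,P}(k)=J_0(H_P(k)+I)^{-1}J_0^* .$$
We claim that $\mathcal R_{\delta,P}(k)$ is norm-continuous on $[0,1]\times\mathcal B\times\{|k|<k_0\}$. Only continuity at $\delta=0$ needs proof.

Fix a real $k$. Let $\delta_i\to0$, $P_i\to P$ and $\psi_i\rightharpoonup\psi$ in $L_2$, and let $u_i$ solve (14). By (13), a subsequence converges weakly in $H^1(\mathcal O)$ to a function $u$ that is constant on each cube. Let $c$ be its value on $K_0$. By Rellich's theorem and the bound $\delta_i\|u_i\|\le C\delta_i^{1/2}$, we have $\rho u_i\to J_0c$ strongly.

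Take any $v\in H^1(\mathcal O)$ that is constant on each cube, extend it to $H^1(\mathbb T^3)$, and use it in (14). The cubes contribute nothing to $\mathfrak q_k$, and $\mathbb T^3\setminus\mathcal O$ contributes $O(\delta_i^{1/2})$. Passing to the limit, we find that $u$ minimizes
$$\sum_{\mu,j}\sum_a\int_{\mathcal T_{\mu j}}\big\langle\mathsf a\,\partial_a(e^{ik\cdot X}u),\partial_a(e^{ik\cdot X}u)\big\rangle\,dx+|c|^2-2\operatorname{Re}\langle J_0^*\psi,c\rangle$$
among functions in $H^1(\mathcal O)$ that are constant on each cube.

On $\mathcal T_{\mu j}$ the function $e^{ik\cdot X}u$ has end values $z_\mu=u|_{K_\mu}$ and $e^{ij\cdot k}c$. Diagonalizing $C_{\mu j}$ shows that the least energy of this tube is
$$w_\mu(P)\big\langle C_{\mu j}(e^{ij\cdot k}c-z_\mu),\,e^{ij\cdot k}c-z_\mu\big\rangle .$$
Summing and minimizing over the $z_\mu$ gives $\langle H_P(k)c,c\rangle$. Hence $c=(H_P(k)+I)^{-1}J_0^*\psi$, whichever subsequence was chosen.

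So $\mathcal R_{\delta_i,P_i}(k)\psi_i\to\mathcal R_{0,P}(k)\psi$ strongly whenever $\psi_i\rightharpoonup\psi$. The limit operator is compact, so this implies norm convergence for real $k$. Vitali's theorem for bounded holomorphic functions then gives locally uniform norm convergence for complex $k$. This proves the claim.

**Step 4: matching the jet exactly.** We have $\mathcal R_{0,P}(0)=J_0J_0^*$. So for small $\delta$ and $|k|$, uniformly in $P$, the Riesz projection $\mathcal F$ of $\mathcal R=\mathcal R_{\delta,P}(k)$ for the circle $|z-1|=\frac12$ is close to $J_0J_0^*$. Put $Y=J_0^*\mathcal FJ_0$ and
$$H_{\delta,P}(k)=\big(Y^{-1/2}J_0^*\,\mathcal R\mathcal F\,J_0Y^{-1/2}\big)^{-1}-I .$$
This matrix is jointly continuous in $(\delta,P,k)$ and holomorphic in $k$, and $H_{0,P}=H_P$. For real $k$ and $\delta>0$ it is Hermitian, and its eigenvalues are the first $n$ band functions of $\mathcal A_{\delta,P}$. In particular it is nonnegative and vanishes at $k=0$, so its jet lies in $\mathcal J$.

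By Cauchy's formula and (12), the continuous maps $P\mapsto\operatorname{jet}H_{\delta,P}$ converge uniformly on $\mathcal B$ to the identity as $\delta\to0$. Let $P_*$ lie in the interior of $\mathcal B$. For small $\delta>0$ the map
$$P\mapsto P_*+P-\operatorname{jet}H_{\delta,P}$$
sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $P$, and then $\operatorname{jet}H_{\delta,P}=P_*$. Weyl's inequality gives the stated expansion of the bands.

Finally, change variables by $x_a'=\int_0^{x_a}\rho_1^2\big/\int_0^1\rho_1^2$. This map is bi-Lipschitz, commutes with integer translations, and turns $\rho^2dx$ into a constant multiple of $dx'$. It transforms $\mathcal A_{\delta,P}$ into an operator of our class with $f=I$ and the same band functions. ∎

*Proof of Theorem 3(b).* Let $p\ge1$ be rational. Put $\beta=\lfloor p\rfloor$ and write $1-\beta/p=r/l$, so that $0\le r<l/2$. Take $M\ge p+2$ and $n\ge\max(|\Xi|,l+1)$. Apply Proposition 8 to
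$$P_*(k)=|k|^2I+c\,\big(k_1k_2U-k_2^2U'+k_2^{2+\beta}V\big)$$
with small $c>0$. In the notation of Lemma 7, with $z=1$,
$$t^{-2}P_*(t\theta)=I+c\,(\sigma(\theta)+t^\beta\nu(\theta)).$$
Since $\gamma_j(\theta)=\lim_{t\to0}t^{-2}E_j(t\theta)$, the resulting operator has
$$\Delta(t)=c\,t^2\max_{\theta,j}\big|\lambda_j(\sigma+t^\beta\nu)-\lambda_j(\sigma)\big|+O(t^{p+3}).$$
By Lemma 7 the maximum is $O(t^{\beta l/(l-r)})=O(t^p)$, and it is not $O(t^{p'})$ for any $p'>p$. So $s_*=1+2/p$. This gives every rational number in $(1,3]$.

For $s_*=1$, take the scalar operator with form
$$\int\big(|D_1u+\cos x_1\,D_2u|^2+|D_2u|^2+|D_3u|^2\big)\,dx .$$
The volume-preserving change of variables $x_2\mapsto x_2-\sin x_1$ commutes with translations by $(2\pi\mathbb Z)^3$ and turns this operator into the Laplacian. So $E_1(k)=|k|^2$ near $0$, and $p=\infty$. Here $\mathcal A\ne\mathcal A^0$, so the error is not identically zero. ∎
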